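# Evolving disorder speeds up elastic waves with or without chaos: exact speeds and the lifetime of the fast pulse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Ahumada, Trujillo and Marín indicate that an elastic pulse travels faster when the mass density evolves randomly or chaotically than when it is frozen. We give a rigorous theory of this effect at arbitrary disorder strength. First, we obtain an exact formula for the speed of the wavefront. It shows that every stationary evolution, at every rate, makes the front strictly faster. Second, we study a pulse of width $N$ in a chain whose masses fluctuate rapidly under noise or fully developed logistic chaos. In a typical realisation, the pulse travels at an explicit enhanced speed until the sharp time $2\ln N/D$, where $D$ is an explicit amplification rate. It is then buried by amplified scattered waves. Third, we show that chaos is neither necessary nor optimal. Sufficiently fast periodic evolution with random phases gives a strictly faster pulse than rapid noise or chaos with the same mass distribution, and keeps the energy bounded for all time.

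## 1. Introduction

Waves in a medium with frozen disorder conserve energy, and long waves see an effective homogeneous material. For a chain with independent random masses $m_j$ and unit springs, McGinnis and Wright [1] proved convergence to a wave equation with speed $\langle m\rangle^{-1/2}$. An evolving medium exchanges energy with the wave, so the estimates behind such results are lost. The lack of energy bounds remains an obstacle to homogenisation under strong time modulation [2].

Ahumada, Trujillo and Marín [3] simulated one-dimensional elastic waves with an evolving mass density. They found a speed enhancement under noise, under the logistic map and under the Lorenz system. In their simulations the effect disappeared in the periodic windows of the logistic map, and they attributed its deterministic version to chaos. They gave no formula for the speed and did not determine how long the faster pulse lasts.

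The closest analytical studies assume weak or purely temporal disorder. Borcea and Sølna [4] proved pulse stabilisation in weakly fluctuating, time-dependent layered media. In one rapidly changing regime they found a second-order advance of the travel time, which is a precursor of our Theorem 1. Selvestrel *et al.* [5] computed the average field for weak space-time disorder. For spatially uniform random modulation, wavenumbers decouple and the energy grows exponentially [6, 7]. Parametric instability has also been studied in finite chains with travelling-wave modulation [8].

Here we treat disorder of any strength in both space and time, and our results describe individual realisations. Classical averaging [9] predicts the speed $\langle 1/m\rangle^{1/2}$ for rapid fluctuations over a bounded time. Our main result identifies the exact time up to which this prediction holds. We also show that it can be exceeded without any instability.

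Section 2 sets out the model and the classes of disorder. Section 3 states the results for wavefronts, for random and chaotic chains, and for periodic chains. Section 4 concludes, and the proofs are in the appendices.

## 2. Elastic waves with evolving diagonal disorder

### 2.1 The model

Let $m_j(s)$, $j\in\mathbb Z$, be independent copies of a measurable process $m(s)$ with $0<m_-\le m\le m_+$. The ratio $m_+/m_-$ is arbitrary. With unit stiffness and cell size, the continuum model is

$$\rho\,\partial_{tt}\phi=\partial_{xx}\phi,\qquad \rho(x,t)=m_j(t/\tau)\quad (j\le x<j+1),\tag{1}$$

where $\tau$ is the time scale of the evolution. In [3] the wave equation is derived from the chain

$$m_j(t/\tau)\,\ddot\phi_j=(\Delta\phi)_j:=\phi_{j+1}-2\phi_j+\phi_{j-1},\tag{2}$$

which is also the spatial discretisation integrated there. We study fronts in (1) and pulses in the infinite chain (2).

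Brackets $\langle\cdot\rangle$ denote ensemble averages, and $\|\cdot\|$ is the $\ell^2$ norm. Put $(\nabla\phi)_j=\phi_{j+1}-\phi_j$ and $L=\nabla^*\nabla=-\Delta$, so that $0\le L\le4$. We measure energy by

$$H[\phi](t)=\|\nabla\phi(t)\|^2+\|\dot\phi(t)\|^2 .$$

A *pulse of width $N$* has $\phi_j(0)=f(j/N)$ and $\dot\phi(0)=0$, where $f\ne0$ is a fixed Schwartz function such as a Gaussian. We compare it with two pulses of speed $v$, sampled at the integers:

$$U_v(x,t)=\frac12 f\Big(\frac{x-vt}N\Big)+\frac12 f\Big(\frac{x+vt}N\Big),\qquad \mathcal E_v(t)=\frac{H[\phi-U_v](t)}{H[\phi](0)} .$$

Sampled derivatives of $U_v$ of order $k$ have norm $O(N^{1/2-k})$, uniformly in $t$. Moreover,

$$H[\phi](0)\asymp N^{-1},\qquad \kappa:=\frac{\|\Delta\phi(0)\|}{\|\nabla\phi(0)\|}\asymp N^{-1}.$$

### 2.2 Models of disorder

We use three classes of evolution.

- **Stationary disorder.** The law of $m$ is invariant under all time shifts. This includes signals from any flow with an invariant probability measure, such as the Lorenz system. It also includes maps at any parameter, started from an invariant measure, if each cell has a uniformly random clock offset.

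- **Mixing disorder.** The law of $m$ is invariant under integer shifts, and the law of $m(s)$ does not depend on $s$. Define
$$v_*=\langle1/m\rangle^{1/2},\qquad \xi=\frac1{v_*^2m}-1,\qquad \Gamma(s,s')=\langle\xi(s)\xi(s')\rangle .$$
Each site carries its own independent filtration $\mathcal F_a$, with conditional expectation $\mathbb E_a$. For some $C,\theta>0$, we require that almost surely
$$|\xi(s)-\mathbb E_a\xi(s)|\le Ce^{-\theta(a-s)}\qquad(s\le a),\tag{3}$$
$$|\mathbb E_a\xi(s)|+|\mathbb E_a[\xi(s)\xi(s')]-\Gamma(s,s')|\le Ce^{-\theta(s-a)}\qquad(a\le s\le s').\tag{4}$$
Then $\Gamma$ decays exponentially. We set
$$\gamma(s)=\int_{-\infty}^s\Gamma(s,s')\,ds',\qquad \sigma^2=2\int_0^1\gamma(s)\,ds,$$
and assume $\sigma^2>0$. For signals constant on each interval $[n,n+1)$, this is $\sigma^2=\sum_{n\in\mathbb Z}\Gamma(0,n)$. Independently refreshed noise, including truncated Gaussian noise, satisfies (3) and (4) with its natural filtration. Section 3.2.1 verifies them for fully developed logistic chaos.

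- **Periodic disorder.** Each $m_j$ is a random function of period one. The main example is $m_j(s)=\mu(s+s_j)$, with a fixed waveform $\mu$ and independent, identically distributed phases $s_j$. Frozen disorder is also a special case.

## 3. Results

### 3.1 Arbitrary evolution: the speed of the wavefront

As in [4], we locate the wavefront by the right-going characteristic. For (1) it solves $\dot X=\rho(X,t)^{-1/2}$, $X(0)=0$. Write $c=m^{-1/2}$. If the medium is frozen in its initial state, the front has asymptotic speed $\langle1/c\rangle^{-1}$.

**Theorem 1.** *For stationary disorder there is a probability measure $\nu$ on $\mathbb R$, independent of $\tau$, with the following property. For every $\tau>0$, $X(t)/t\to v_{\rm f}$ almost surely, where*

$$\frac1{v_{\rm f}}=\frac1{\langle c\rangle}+\Big(\Big\langle\frac1c\Big\rangle-\frac1{\langle c\rangle}\Big)\int\frac{\sin(k/\tau)}{k/\tau}\,\nu(dk).\tag{5}$$

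*In particular, $v_{\rm f}>\langle1/c\rangle^{-1}$ unless $m$ is almost surely constant in time.*

The proof in Appendix A identifies $\nu$ as the normalised power spectrum of $1/c$, regarded as a function of distance travelled. No mixing or chaos is needed. A long pulse is built up by multiple scattering and need not move with the front, so we treat it separately.

### 3.2 Randomness and chaos: a fast pulse with a finite lifetime

For mixing disorder, define

$$D=v_*^2\sigma^2\tau .\tag{6}$$

Let $\bar\phi$ solve the homogeneous chain with masses $v_*^{-2}$ and the same initial data as $\phi$. The relative energy of the scattered field is

$$\mathcal R(t)=H[\phi-\bar\phi](t)\,/\,H[\phi](0).$$

**Theorem 2.** *For mixing disorder there are $C,\tau_0>0$, depending only on the disorder process, with the following property. For all $\tau\le\tau_0$, every nonzero $\phi(0)\in\ell^2$ released from rest, and all $t\ge0$,*

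$$\Big\langle\Big(1+\frac{\mathcal R(t)}{\kappa^2}\Big)^{\alpha}\Big\rangle\le C\exp\big[(\alpha+C\tau^{1/4})Dt\big],\qquad\alpha=\pm1.\tag{7}$$

The proof is in Appendix B. The bound for $\alpha=-1$ shows that growth at rate $D$ occurs in typical realisations. This differs from spatially uniform noise, where the energy of a mode has log-normal statistics and its mean grows faster than its typical value [6]. In the chain, dispersion spreads the scattered field over many independent sites and makes the growth self-averaging.

**Corollary (sharp lifetime).** *Consider a pulse of width $N$, and put*

$$t_*=\frac{2\ln N}{\langle1/m\rangle\,\sigma^2\tau}.\tag{8}$$

*Fix $0<\delta<1$. Let $N\to\infty$ with $\tau\le\tau_0$, $C\tau^{1/4}\le\delta/3$ and $t_*=o(N^3)$. Then:*

1. *$\sup_{t\le(1-\delta)t_*}\langle\mathcal E_{v_*}(t)\rangle\to0$.*
2. *At any times $t\ge(1+\delta)t_*$, $H[\phi](t)/H[\phi](0)\to\infty$ in probability.*

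*If $\tau^{1/4}\ln N$ also stays bounded, the times $(1\mp\delta)t_*$ can be replaced by $t_*\mp\ell_N/D$ for any $\ell_N\to\infty$.*

*Proof.* The residual of $U_{v_*}$ in the homogeneous chain has norm $O(N^{-7/2})$. Duhamel's formula gives $H[\bar\phi-U_{v_*}]/H[\phi](0)=O(t^2N^{-6})$. By (7) and Markov's inequality, for each $x>0$,

$$\langle\mathcal R\rangle\le C\kappa^2e^{(1+C\tau^{1/4})Dt},\qquad \mathbb P(\mathcal R\le x)\le C(1+x\kappa^{-2})\,e^{-(1-C\tau^{1/4})Dt}.$$

All the claims follow, since $\kappa^{-2}\asymp N^2=e^{Dt_*}$ and $H[\bar\phi](t)/H[\phi](0)$ is bounded. ∎

By Jensen's inequality, $v_*>\langle m\rangle^{-1/2}$, so the pulse is strictly faster than in the frozen chain. The corollary also gives the threshold for homogenisation, including its constant. If $\tau=a\ln N/N$, the effective wave equation holds up to time $\Theta N$ when $a<2/(v_*^2\sigma^2\Theta)$. It fails when $a$ exceeds this value.

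#### 3.2.1 Exact constants for the logistic map

Let $d_k$, $k\in\mathbb Z$, be independent fair bits, and let $x_n=\sum_{k\ge1}2^{-k}d_{n+k}$. Then $\eta_n=\sin^2\pi x_n$ is a stationary orbit of $\eta_{n+1}=4\eta_n(1-\eta_n)$ with its absolutely continuous invariant law. For any $0<\epsilon<1$, take

$$m(s)=1+\epsilon(2\eta_n-1)=1-\epsilon\cos2\pi x_n\qquad(n\le s<n+1).$$

Let $\mathcal F_a$ be generated by the bits with $k\le a$. For $s\le a$, these bits determine $\xi(s)$ to within $C2^{-(a-s)}$. The signal at times $s\ge a$ is independent of them. Thus (3) and (4) hold.

Put $\beta=(1-\sqrt{1-\epsilon^2})/\epsilon$. The Poisson kernel expansion reads

$$\frac{\sqrt{1-\epsilon^2}}{1-\epsilon\cos2\pi x}=1+2\sum_{k\ge1}\beta^k\cos2\pi kx .\tag{9}$$

Since $x_n=2^nx_0$ modulo one, orthogonality gives $\Gamma(0,n)=2\sum_{k\ge1}\beta^{k(1+2^n)}$ for $n\ge0$. Therefore

$$v_*=(1-\epsilon^2)^{-1/4},\qquad \sigma^2=\sum_{n\in\mathbb Z}\frac{2}{\beta^{-1-2^{|n|}}-1},$$

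while the frozen speed is $1$. The chaotic speed enhancement and its lifetime are thus explicit at every strength.

### 3.3 Periodic evolution: a faster pulse without instability

Call a field $g_j(s)$ *spatially stationary* if it is a fixed function of $s$ and of the environment seen from site $j$. Write $\partial_s^{-1}$ for the zero-mean primitive of a zero-mean periodic function. Define $v(\tau)$ by

$$\frac1{v(\tau)^2}=\min_g\int_0^1\Big\langle m_0(1+g_0)^2-\tau^2\big(\nabla\partial_s^{-1}g\big)_0^2\Big\rangle\,ds .\tag{10}$$

The minimum runs over square-integrable, spatially stationary fields of period one with $\int_0^1g_j\,ds=0$.

**Theorem 3.** *Consider periodic disorder with $\tau<\tau_c:=\frac\pi2\sqrt{m_-}$.*

*(a) For every realisation, every finite-energy solution and all $t,t'$, we have $H[\phi](t)\le C\,H[\phi](t')$. The constant depends only on $m_\pm$ and $\tau$.*

*(b) For a pulse of width $N$ and every $\Theta>0$, $\sup_{t\le\Theta N}\langle\mathcal E_{v(\tau)}(t)\rangle\to0$ as $N\to\infty$.*

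*(c) Let $m_j(s)=\mu(s+s_j)$. Put $v_*^2=\int_0^1ds/\mu$ and $\Xi_j=\partial_s^{-1}[(v_*^2m_j)^{-1}-1]$. Then*

$$\frac1{v(\tau)^2}\le\frac1{v_*^2}-\tau^2\int_0^1\big\langle(\Xi_1-\Xi_0)^2\big\rangle\,ds .\tag{11}$$

*Unless all masses are almost surely the same function of time, $v(\tau)$ is strictly increasing in $\tau$ and exceeds $v_*$.*

The proof is in Appendix C. For frozen masses the minimiser is $g=0$, and (10) returns the speed $\langle m\rangle^{-1/2}$ of [1].

The constant $\pi/2$ cannot be increased. For $\tau>\pi/2$, a weak in-phase sinusoidal modulation of unit masses puts the modes of frequency near $\pi/\tau<2$ in the principal parametric resonance [10].

For a direct comparison with chaos, take $\mu(s)=1-\epsilon\cos2\pi s$ with uniform phases. At each instant this chain has the same law as the logistic chain of Section 3.2.1. Equations (9) and (11) give

$$\frac1{v(\tau)^2}\le\sqrt{1-\epsilon^2}-\frac{\tau^2}{\pi^2}\sum_{k\ge1}\frac{\beta^{2k}}{k^2}.$$

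The periodic chain is therefore faster, and its energy stays bounded while that of the chaotic chain grows exponentially.

Theorem 3 also covers any nonconstant cycle of the logistic map, with the sites started at independent uniform points of the cycle. If the cycle lasts less than $\tau_c$, long pulses are strictly faster than in the frozen chain. Absence of chaos alone therefore cannot explain the loss of enhancement reported in the periodic windows in [3]. We have not identified the cause of that numerical observation.

## 4. Conclusions

Evolving diagonal disorder makes the wavefront strictly faster at every strength and every rate. Under rapid noise or fully developed logistic chaos, a long pulse travels at speed $\langle1/m\rangle^{1/2}$ until the sharp time (8). Periodic evolution with random phases exceeds this speed and removes the instability.

The pulse theorems concern the chain and require sufficiently rapid evolution. We have not verified (3) and (4) for the Lorenz flow or for chaotic logistic parameters below $4$. For those signals, our conclusion is the front enhancement of Theorem 1.

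## Appendix A. Derivation of the front speed

The time at which the front enters cell $j$ depends only on earlier cells. By independence and stationarity, the crossing times $T_j$ are independent and identically distributed. They are also bounded, so the strong law gives $v_{\rm f}=1/\langle T_0\rangle$.

In cell $0$, define $\ell(s)=\int_0^sc(s')\,ds'$ and $n(x)=1/c(\ell^{-1}(x))$. Then

$$T_0=\tau\int_0^{1/\tau}n(x)\,dx .$$

We use the time-change theorem for flows [11]. If a measurable flow preserves $\mathbb P$ and is reparametrised by the time integral of a positive integrable function $c$, the new flow preserves $c\,d\mathbb P$. Hence $n$ is stationary under the weighted average $\langle F\rangle_c=\langle c(0)F\rangle/\langle c\rangle$. Its mean is $1/\langle c\rangle$, and its variance is

$$V_n=\frac{\langle1/c\rangle}{\langle c\rangle}-\frac1{\langle c\rangle^2}.$$

By Bochner's theorem, there is a probability measure $\nu$ such that

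$$\langle n(0)n(x)\rangle_c=\langle c\rangle^{-2}+V_n\int\cos kx\,\nu(dk).$$

Substitution into $\langle T_0\rangle=\langle c\rangle\langle n(0)T_0\rangle_c$ gives (5). Since $\sin x/x<1$ for $x\ne0$, the frozen value is attained only if $V_n=0$ or $\nu$ is concentrated at zero. In either case $n$, and hence $m$, is almost surely constant up to a null set of times. ∎

## Appendix B. Calculation of the amplification rate

Replacing $t$ and $\tau$ by $v_*t$ and $v_*\tau$ preserves $Dt$ and changes $H$ only by bounded factors. We may therefore assume $v_*=1$, so that

$$\ddot\phi=(1+\xi_t)\Delta\phi,\qquad \xi_t=(\xi_j(t/\tau))_{j},\qquad D=\sigma^2\tau .$$

Throughout, $\tau$ is small, and constants do not depend on $\tau$, $t$ or the initial data. We adapt the averaging and perturbed test function methods of [9, 12], with errors that are uniform in time.

### B.1 An averaging lemma

On a real Hilbert space $\mathcal H$, consider

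$$\dot Y=[A+B(\xi_t)]Y,\qquad B(\zeta)=V\,{\rm diag}(\zeta)\,\Pi,$$

with deterministic $Y_0\ne0$. Here $\Pi:\mathcal H\to\ell^2$ and $V:\ell^2\to\mathcal H$ satisfy $\Pi V=0$, and $A,V,\Pi$ have norms at most $C$. Let $B_j=B(\mathbf 1_j)$, where $\mathbf 1_j$ is the $j$th unit vector. Then $\sum_j\|B_jY\|^2\le C\|Y\|^2$.

**Lemma 1.** *Let $\alpha=\pm1$. Let $\Phi$ be three times continuously differentiable away from zero, with $\|\Phi^{(n)}(Y)\|\le C\|Y\|^{2\alpha-n}$ for $0\le n\le3$. Put*

$$S(Y)=\sum_j\Phi''(Y)[B_jY,B_jY],\qquad \mathcal G\Phi(Y)=\Phi'(Y)AY+\frac D2S(Y),$$

*and $h=\tau^{3/4}$. For all $t\ge3h$,*

$$\langle\Phi(Y_{t+\tau})\rangle-\langle\Phi(Y_t)\rangle=\int_t^{t+\tau}\langle\mathcal G\Phi(Y_s)\rangle\,ds+O(\tau^{5/2})\,\langle\|Y_t\|^{2\alpha}\rangle .\tag{B.1}$$

*Proof.* The coefficients are bounded, so $\|Y_s\|\le e^{C|s-s'|}\|Y_{s'}\|$ for all $s,s'$.

Let $t_0=t-3h$ and $t_1=t-2h$. Let $\mathbb E$ denote conditioning on $\mathcal F_{t_1/\tau}$ at all sites. The sites remain independent under this conditioning. Solve the equation up to time $t_0$ with $\mathbb E\xi_s$ in place of $\xi_s$, and call the result $\hat Y$. It is measurable with respect to the conditioning. Duhamel's formula and (3) give

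$$\|Y_{t_0}-\hat Y\|\le C\|Y_{t_0}\|\int_0^{t_0}e^{C(t_0-s)-\theta(t_1-s)/\tau}ds\le Ce^{-\theta h/\tau}\|Y_{t_0}\| .$$

Since $h/\tau=\tau^{-1/4}$, exponential factors of this kind are $O(h^2)$. Hence

$$Y_t=\hat Y+\int_{t_0}^t[A+B(\xi_s)]\hat Y\,ds+O(h^2)\|\hat Y\| .$$

Taylor expansion and $B(\xi_t)B(\xi_s)=0$ now yield

$$\Phi'(Y_t)B(\xi_t)Y_t=l(\xi_t)+\int_{t_0}^tQ(\xi_t,\xi_s)\,ds+O(h^2)\|\hat Y\|^{2\alpha},$$

where $Q(\zeta,\zeta')=\Phi''(\hat Y)[B(\zeta)\hat Y,B(\zeta')\hat Y]$. The linear form $l(\zeta)=\sum_j l_j\zeta_j$ depends only on $\hat Y$, and $\sum_j|l_j|\le C\|\hat Y\|^{2\alpha}$. By (4), $\mathbb E\,l(\xi_t)$ is absorbed in the error.

Conditional independence gives

$$\mathbb E\,Q(\xi_t,\xi_s)=Q(\mathbb E\xi_t,\mathbb E\xi_s)+\sum_jQ(\mathbf 1_j,\mathbf 1_j)\,{\rm Cov}\big(\xi_j(t/\tau),\xi_j(s/\tau)\big),$$

with conditional covariances. The first term is again negligible by (4).

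Each covariance equals $\Gamma(t/\tau,s/\tau)+O(e^{-\theta h/(2\tau)})$, uniformly in $j$. For $s\ge t-h$, this follows from (4). For $s<t-h$, condition first at the intermediate time $(t-h/2)/\tau$. By (3) the earlier factor is then known up to this error, and by (4) the later factor has a conditional mean of this size. So both the covariance and $\Gamma$ are of the stated order.

We have $|S|\le C\|Y\|^{2\alpha}$ and $\|S'\|\le C\|Y\|^{2\alpha-1}$. Integrating in $s$ and replacing $\hat Y$ by $Y_t$ therefore gives

$$\langle\Phi'(Y_t)B(\xi_t)Y_t\rangle=\tau\gamma(t/\tau)\langle S(Y_t)\rangle+O(h^2)\langle\|Y_t\|^{2\alpha}\rangle .$$

Finally, integrate over $[t,t+\tau]$. The function $\gamma$ has period one and mean $\sigma^2/2$, while $\langle S\rangle$ varies by $O(\tau)\langle\|Y_t\|^{2\alpha}\rangle$ on this interval. Since $\tau h^2=\tau^{5/2}$, (B.1) follows. ∎

### B.2 A norm that grows at rate $D$

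Define

$$\Omega=(L+D^2/4)^{1/2},\qquad K=\Omega^{-1}L,\qquad u=\Delta\phi,\qquad w=\Omega^{-1}\big(L\dot\phi-\tfrac D2u\big).$$

Direct differentiation shows that $y=(u,w)$ satisfies

$$\dot u=-\Omega w-\tfrac D2u,\qquad \dot w=\Omega u+\tfrac D2w+K(\xi_tu).\tag{B.2}$$

This has the form required by Lemma 1, with $\|K\|\le2$ and $B_jy=(0,u_jK\mathbf 1_j)$. The terms $\pm D/2$ are chosen to balance the noise input at every wavenumber, including the lowest ones.

**Lemma 2.** *For $\alpha=\pm1$ and all $t\ge0$,*

$$\langle\|y_t\|^{2\alpha}\rangle\le C\|y_0\|^{2\alpha}e^{(\alpha+C\tau^{1/4})Dt}.$$

*Proof.* We have $0\le L-K^2\le D^2/4$, and $L$ has diagonal entries $2$. Thus $\|K\mathbf 1_j\|^2=2+O(D^2)$. Also $2(y,Ay)=D(\|w\|^2-\|u\|^2)$. Together these give

$$\mathcal G\|y\|^{2\alpha}=\|y\|^{2\alpha}\big[\alpha D+2\alpha(\alpha-1)D\Psi(y)+O(D^3)\big],\tag{B.3}$$

where

$$0\le\Psi(y):=\frac{\sum_ju_j^2(Kw)_j^2}{\|y\|^4}\le\frac{4\|u\|_\infty^2}{\|y\|^2}.$$

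For $\alpha=1$, the term containing $\Psi$ vanishes. For $\alpha=-1$, we remove it using dispersion.

Let $A_0$ be the drift of (B.2) at $D=0$, so that $\|A-A_0\|\le D$. The flow of $A_0$ acts on $\psi=u+iw$ as the unitary group $e^{is\sqrt L}$. Its matrix entries are

$$\frac1{2\pi}\int_0^{2\pi}e^{i[jk+2s\sin(k/2)]}\,dk .$$

Van der Corput's lemma [13] bounds $\int e^{is\varphi}$ over an interval by $C|s|^{-1/n}$ when $|\varphi^{(n)}|$ is bounded below there and $n\ge2$. The second and third derivatives of $\sin(k/2)$ have no common zero. The entries are therefore $O(|s|^{-1/3})$, uniformly in $j$.

We apply the standard $TT^*$ argument. Choose measurably a site $j(s)$ at which $|e^{is\sqrt L}\psi|$ is largest. The vectors $e^{-is\sqrt L}\mathbf 1_{j(s)}$ have Gram kernel $O(|s-s'|^{-1/3})$. Schur's test then gives

$$\int_0^T\|e^{is\sqrt L}\psi\|_\infty^2\,ds\le CT^{2/3}\|\psi\|^2 .$$

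Consequently, for every $y\ne0$,

$$\Psi_T(y):=\frac1T\int_0^T\Psi(e^{sA_0}y)\,ds\le CT^{-1/3}.$$

Set $T=\tau^{-3/4}$ and

$$\chi(y)=\int_0^T(1-s/T)\,\Psi(e^{sA_0}y)\,ds .$$

Integration by parts gives $\chi'(y)A_0y=\Psi_T-\Psi$. The numerator of $\Psi$ is a bounded quartic form, so $\|\chi^{(n)}(y)\|\le CT\|y\|^{-n}$ for $0\le n\le3$.

Take $\Phi_1=\|y\|^2$ and $\Phi_{-1}=\|y\|^{-2}(1+4D\chi)$. Since $DT=O(\tau^{1/4})$, both satisfy the hypotheses of Lemma 1, and $\Phi_\alpha\asymp\|y\|^{2\alpha}$. By (B.3),

$$\mathcal G\Phi_{-1}=\|y\|^{-2}\big[-D+4D\Psi+4D(\Psi_T-\Psi)+O(D^2T)\big].$$

Hence $\mathcal G\Phi_\alpha=[\alpha D+O(\tau^{5/4})]\Phi_\alpha$ for both signs. Over a time $\tau$, $\Phi_\alpha(y_t)$ changes by a factor $1+O(\tau)$. Lemma 1 therefore gives

$$\langle\Phi_\alpha(y_{t+\tau})\rangle=\big[1+\alpha D\tau+O(\tau^{9/4})\big]\langle\Phi_\alpha(y_t)\rangle\qquad(t\ge3h).$$

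Iterating proves the lemma, since the initial interval $[0,4h]$ contributes only a bounded factor. ∎

### B.3 Proof of Theorem 2

Let $J(q,p)=(\nabla p,-\nabla^*q)$, which is skew-adjoint. The scattered field $\tilde z=(\nabla(\phi-\bar\phi),\dot\phi-\dot{\bar\phi})$ obeys

$$\dot{\tilde z}=J\tilde z+(0,\xi_tu),\qquad\tilde z(0)=0,$$

and $\mathcal R/\kappa^2=\|\tilde z\|^2/\|u(0)\|^2$. The chain starts from rest and $\|\frac D2\Omega^{-1}\|\le1$, so

$$\|u(0)\|^2\le\|y_0\|^2\le2\|u(0)\|^2 .$$

For $\alpha=1$, apply Lemma 1 to $Y=(y,\tilde z)$ with $\Phi=\|\tilde z\|^2$. Here $\mathcal G\Phi=D\|u\|^2$. Thus $F(t)=\langle\|\tilde z(t)\|^2\rangle$ satisfies

$$F(t+\tau)\le(1+C\tau^{5/2})F(t)+C\tau D\langle\|y_t\|^2\rangle\qquad(t\ge3h),$$

and $F\le C\|y_0\|^2$ on $[0,4h]$. Insert Lemma 2 and sum the geometric series, using $C\tau^{3/2}\le D/2$. This gives

$$F(t)\le C\|y_0\|^2e^{(1+C\tau^{1/4})Dt},$$

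which is (7) for $\alpha=1$.

For $\alpha=-1$, note that $y$ is a uniformly bounded linear function of $(\nabla\phi,\dot\phi)$. The homogeneous chain conserves $\|\Delta\bar\phi\|^2+\|\nabla\dot{\bar\phi}\|^2$, and $K^2\le L$. The vector $y$ associated with $\bar\phi$ therefore has norm at most $C\|u(0)\|$. It follows that

$$\|y_t\|^2\le C\big(\|u(0)\|^2+\|\tilde z(t)\|^2\big).$$

Hence $(1+\mathcal R/\kappa^2)^{-1}\le C\|y_0\|^2\|y_t\|^{-2}$, and Lemma 2 completes the proof. ∎

## Appendix C. Stability and speed under periodic disorder

**Proof of (a).** The argument is in the spirit of the Lyapunov–Krein theory of the central stability zone [10]. We construct a conserved quadratic form that controls $H$ uniformly down to zero wavenumber.

With $z=(\nabla\phi,\dot\phi)$ and $M={\rm diag}(1,m)$, the chain reads $M\dot z=Jz$. On $L^2([0,1];\ell^2\oplus\ell^2)$, define

$$(I\zeta)(s)=\frac12\int_0^1{\rm sgn}(s-s')\,\zeta(s')\,ds',\qquad\mathcal A=M-\tau JI .$$

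The operator $I$ inverts $\partial_s$ with antiperiodic boundary conditions. It is therefore skew-adjoint with norm $1/\pi$. It commutes with $J$, so $\mathcal A$ is bounded and self-adjoint. For $\zeta=(q,p)$,

$$(\zeta,\mathcal A\zeta)\ge\|q\|^2+m_-\|p\|^2-\frac{4\tau}\pi\|q\|\|p\|\ge\Big(1-\frac\tau{\tau_c}\Big)\big(\|q\|^2+m_-\|p\|^2\big).$$

Let $P$ denote averaging over $s$, so that $P^*$ embeds vectors as constant functions. Then $\Sigma=P\mathcal A^{-1}P^*$ is self-adjoint and bounded above and below by positive constants.

Put $z_n=z(n\tau)$, $\bar z=(z_n+z_{n+1})/2$ and $\zeta(s)=\dot z((n+s)\tau)$. Then $z((n+s)\tau)=\bar z+\tau(I\zeta)(s)$. The equation of motion becomes $\mathcal A\zeta=P^*J\bar z$, and hence

$$z_{n+1}-z_n=\tau P\zeta=\tau\Sigma J\bar z .$$

It follows that

$$(z_{n+1},\Sigma^{-1}z_{n+1})-(z_n,\Sigma^{-1}z_n)=2\tau(\bar z,J\bar z)=0 .$$

Within one period the norm changes by a bounded factor, which proves (a).

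**Proof of (b).** We use an approximate stationary corrector, as in stochastic homogenisation [14]. Since $\|\nabla\partial_s^{-1}\|\le1/\pi$, the functional in (10) is strictly convex, coercive and at least $m_-$. Let $g$ be its minimiser, and put $W=\tau^2\partial_s^{-2}g$. As a function of $t=\tau s$, it satisfies $\ddot W=g$. The Euler–Lagrange equation says that

$$b:=m(1+\ddot W)-\Delta W$$

does not depend on time. Multiplying by $1+g$ and averaging over time and disorder gives $\langle b\rangle=v^{-2}$, where $v=v(\tau)$.

On square-integrable static stationary fields, $\Delta$ is self-adjoint. By ergodicity of the spatial shift, its kernel consists of the constants. Its range is therefore dense among fields of mean zero. Given $\delta>0$, we can thus add a static stationary field to $W$ to obtain $Z$ with

$$m(1+\ddot Z)-\Delta Z=v^{-2}+r,\qquad\langle r_0^2\rangle\le\delta^2 .$$

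The moments $\langle Z_0^2\rangle$ and $\langle\dot Z_0^2\rangle$ are bounded uniformly in time.

Write $U=U_v$ and set $\phi^{\rm app}=U+ZU_{tt}$. Using $v^{-2}U_{tt}=U_{xx}$, we find

$$
\begin{aligned}
(m\ddot\phi^{\rm app}-\Delta\phi^{\rm app})_j={}&r_jU_{tt}+(U_{xx}-\Delta U)+m_j\big(2\dot Z_jU_{ttt}+Z_jU_{tttt}\big)\\
&-\sum_\pm Z_{j\pm1}\big[U_{tt}(j\pm1,t)-U_{tt}(j,t)\big].
\end{aligned}
$$

By stationarity, the root-mean-square $\ell^2$ norm of this residual is at most $C\delta N^{-3/2}+C_\delta N^{-5/2}$. Similarly, $\langle H[ZU_{tt}]\rangle^{1/2}\le C_\delta N^{-3/2}$ at all times. Part (a) and Duhamel's formula give

$$\sup_{t\le\Theta N}\langle\mathcal E_v(t)\rangle^{1/2}\le C\Theta\delta+C_\delta(1+\Theta)N^{-1}.$$

Let $N\to\infty$ and then $\delta\to0$.

**Proof of (c).** The trial field $g_j=(v_*^2m_j)^{-1}-1$ gives (11). At $\tau=0$ it is the minimiser, by the Cauchy–Schwarz inequality in $s$. So $v(0)=v_*$.

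The integral in (11) vanishes only if $m_0=m_1$ almost surely. Otherwise $v(\tau)^{-2}<v(0)^{-2}$ for all $0<\tau<\tau_c$. As a minimum of affine functions of $\tau^2$, the function $v^{-2}$ is concave in $\tau^2$. It is therefore strictly decreasing. ∎

## References

1. McGinnis J A and Wright J D 2021 Using random walks to establish wavelike behavior in an FPUT system with random coefficients, arXiv:2104.00463
2. Döding C, Raveendran V and Verfürth B 2026 Optimization-based identification of effective coefficients for wave equations in spatio-temporal metamaterials, arXiv:2608.05779
3. Ahumada M, Trujillo L and Marín J F 2024 Evolving disorder and chaos enhances the wave speed of elastic waves, arXiv:2403.02113
4. Borcea L and Sølna K 2014 Pulse propagation in time dependent randomly layered media, arXiv:1408.3749
5. Selvestrel A, Rocha J, Carminati R and Pierrat R 2024 Multiple scattering theory in one dimensional space and time dependent disorder: average field, arXiv:2401.02196
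6. Carminati R, Chen H, Pierrat R and Shapiro B 2021 Universal statistics of waves in a random time-varying medium *Phys. Rev. Lett.* **127** 094101
7. Garnier J 2021 Wave propagation in periodic and random time-dependent media *Multiscale Model. Simul.* **19** 1190
8. Wu J and Yousefzadeh B 2025 Parametric instability in discrete models of spatiotemporally modulated materials, arXiv:2505.22970
9. Khasminskii R Z 1966 On stochastic processes defined by differential equations with a small parameter *Theory Probab. Appl.* **11** 211
10. Yakubovich V A and Starzhinskii V M 1975 *Linear Differential Equations with Periodic Coefficients* (Wiley)
11. Totoki H 1966 Time changes of flows *Mem. Fac. Sci. Kyushu Univ. Ser. A* **20** 27
12. Papanicolaou G C, Stroock D W and Varadhan S R S 1977 Martingale approach to some limit theorems, in *Papers from the Duke Turbulence Conference* (Duke University)
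13. Stein E M 1993 *Harmonic Analysis* (Princeton University Press) ch VIII
14. Papanicolaou G C and Varadhan S R S 1981 Boundary value problems with rapidly oscillating random coefficients, in *Random Fields* (North-Holland) p 835
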